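# Sharp exponents for the length and area spectrum of analytic convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an analytic exact twist map with an $(m,n)$-resonant rotational invariant curve (RIC) of analyticity width $a_*$. We bound the differences of actions of its Birkhoff $(p,q)$-periodic orbits for every $p/q$ near $m/n$. Given $\alpha<a_*$, they do not exceed $e^{-2(\pi\alpha-B)q}$ as long as a finite Brjuno sum $B$ of $p/q$ is at most $\pi\alpha$. For larger periods, the differences of mean actions are doubly exponentially small in the distance to the resonance. The previous bound had exponent $2\pi\alpha q/|np-mq|$ and required $|np-mq|$ to be bounded.

We apply these estimates to billiards and dual billiards, and we prove matching lower bounds for billiards. In particular, almost every table of width $a$ has length differences $e^{-2\pi aq+o(q)}$ for each fixed $p$.

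## 1. Introduction

Let $\Gamma$ be a closed plane curve of positive curvature, and let $0<p<q$ be coprime. The billiard inside $\Gamma$ has at least two Birkhoff $(p,q)$-periodic trajectories: closed polygons whose vertices are ordered like an orbit of the rotation by $p/q$. Let $\mathcal L^{(p,q)}$ be the supremum of the differences between their lengths.

For smooth tables and fixed $p$, Marvizi and Melrose [15] showed that $\mathcal L^{(p,q)}=O(q^{-\infty})$. For analytic tables, Martín, Ramírez-Ros and Tamarit-Sariol [13] proved that
$$\mathcal L^{(p,q)}\le Ke^{-2\pi\alpha q/p}\qquad(p\text{ bounded},\ q\text{ large}). \tag{1}$$
Here $\alpha$ is any number below the width $a_*$ of a complex strip to which the dynamics extends. They deduced (1) from a theorem on twist maps near a resonant RIC, and they studied the case $p=1$ numerically in [14]. Later work on analytic tables concerns approximation by tables with a rational caustic [8], generic chaos [1], and KAM curves near the boundary [5]. We know of no improvement of (1), and of no matching lower bound.

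We show that the division by $p$ is unnecessary, and we remove the restriction on $p$. For all small $p/q$,
$$\mathcal L^{(p,q)}\le q^{2p}e^{-2\pi\alpha q}\qquad\text{if }\ p\log q\le\pi\alpha q, \tag{2}$$
$$\mathcal L^{(p,q)}\le q\exp\big(-c\min\{q,\ e^{\pi\alpha q/p}\}\big)\qquad\text{in all cases}. \tag{3}$$
Theorem 2 refines (2) in terms of the continued fraction of $p/q$. These estimates hold for twist maps in the setting of [13], and hence for areas of dual billiard trajectories.

Theorem 7 shows that the constants are the right ones. The exponent $2\pi a_*q$ is exact for almost every table when $p=o(q/\log q)$. The factor $q^{2p}$ is attained up to $e^{o(q)}$. Exponential smallness in $q$ ends at $p\log q=\pi a_*q$, and the constant $\pi a_*$ in the double exponential cannot be increased.

The upper bounds come from one Lyapunov–Schmidt reduction for each convergent of $p/q$. This combines the Lagrangian approach to KAM theory [11] with the use of rational approximations, as in [3, 12]. The Brjuno sum with the factor 2 is known from the semistandard and standard maps, through the work of Davie [4] and of Berretti and Gentile [2], who also treat periodic orbits. Estimate (3) uses Neishtadt's embedding theorem [7, 17]. The lower bounds use potential theory in the parameters, in the spirit of [18], and analytic bumps placed in a gap of a minimizing orbit, as in [6].

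Section 2 states the results for twist maps. Sections 3 and 4 treat billiards and dual billiards. Sections 5–7 contain the remaining proofs.

## 2. Main theorems

### 2.1. Dynamics close to an analytic resonant RIC

Let $g$ be an analytic exact twist map of a cylinder with angular coordinate $s\in\mathbb T=\mathbb R/\mathbb Z$. We identify $g$ with a lift. Let $C$ be an $(m,n)$-resonant RIC, possibly a boundary of the cylinder. Thus $m,n$ are coprime and $f=g^n-(m,0)$ fixes every point of $C$. Write $D_{a,b}=\{|\Im x|<a,\ |y|<b\}$.

**Definition.** The number $a_*>0$ is an *analyticity width* of $C$ if there are real analytic coordinates $(x,y)$ near $C=\{y=0\}$, with $x\in\mathbb T$ increasing with $s$ along $C$, such that:

1. $g$ is real analytic near $C$, and the invariant area form is $y^\ell\,\Omega\,dx\wedge dy$, with $\ell\in\mathbb Z$ and $\Omega$ real analytic and nonzero near $C$;
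2. $f$ extends holomorphically to some $D_{a_*,b_*}$, and $f(x,y)=(x+y+O(y^2),\,y+O(y^3))$.

This is the setting of [13, Lemmas 1–2 and Remark 2]. Only $f$ is assumed to extend to the wide strip. The next lemma shows that $g$ and the area form then extend too.

**Lemma 1.** *Given $a<a_*$, there are $b>0$ and real analytic coordinates in which $g$ and the area form are*
$$g(x,y)=\big(x+\tfrac mn+y,\ y+O(y^3)\big),\qquad \Omega_0\,y^\ell(1+O(y))\,dx\wedge dy. \tag{4}$$
*Here $\Omega_0\ne0$ is constant and the remainders are holomorphic on $D_{a,b}$.*

*Proof.* Write $g=(\varphi(x)+O(y),\psi(x)y+O(y^2))$. In $g\circ f=f\circ g$, compare the terms of order $y$ in the first component and of order $y^2$ in the second. We get $\varphi'=\psi$ and $\psi'=0$, so $g=(x+m/n+O(y),y+O(y^2))$.

Fix $a'\in(a,a_*)$. Both $g$ and $\Omega$ are holomorphic on some $D_{a_0,b_0}$. There $g\circ f=f\circ g$ and $\Omega=\mathcal J\cdot\Omega\circ f$, where $\mathcal J=(y\circ f/y)^\ell\det Df=1+O(y^2)$.

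Let $y=\mathrm it$ with $t>0$ small, and let $|\Im x|<a'$. Choose $k\in\mathbb Z$ with $|\Im x+kt|<a_0/2$. For $j$ between $0$ and $k$ we have $f^j(x,y)=(x+jy+O(t),y+O(t^2))$. Let $\mathcal J_k$ be the analogue of $\mathcal J$ for $f^k$. Then $f^{-k}\circ g\circ f^k$ and $\mathcal J_k\cdot\Omega\circ f^k$ are well defined and independent of $k$. They continue $g-\mathrm{id}$ and $\Omega$ to $|\Im x|<a'$, with a bound $M$ independent of $t$.

The $k$-th Fourier coefficients of these functions are therefore holomorphic and bounded by $M$ on a disc $|y|<b_1$, and bounded by $Me^{-2\pi a'|k|}$ on the slit $\mathrm i[0,b_1)$. By the two-constants theorem they are at most $Me^{-2\pi a'|k|\varpi(y)}$, where $\varpi$ is the harmonic measure of the slit. Since $\varpi(y)\to1$ as $y\to0$, both $g$ and $\Omega$ extend to $D_{a'',b}$ for any $a''<a'$ and small $b$.

Finally, set
$$X=\frac1{n^2}\sum_{j,k=0}^{n-1}\Big(x\circ g^{j+k}-(j+k)\frac mn\Big),\qquad Y=X\circ g-X-\frac mn .$$
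Then $X=x+O(y)$ and $Y=y/n+O(y^2)$. Moreover,
$$Y\circ g-Y=n^{-2}(x\circ f^2-2x\circ f+x)=O(y^3).$$
In the coordinates $(X,Y)$, the terms of order $Y$ in the invariance equation for the density give $\partial_X\Omega(X,0)=0$. ∎

### 2.2. Difference of periodic actions

The action of a periodic orbit is the sum of the generating function over one period. Let $\Delta^{(p,q)}$ be the supremum of the differences of actions of Birkhoff $(p,q)$-periodic orbits. These differences do not depend on the coordinates or on the primitive of the area form.

Throughout, $\varrho=p/q\neq m/n$ is a reduced fraction in the twist interval, close to $m/n$, and $L=|np-mq|$. By Legendre's theorem, $m/n$ is a convergent of $\varrho$. Denote the subsequent convergents by $\omega_j=p_j/q_j$, $1\le j\le J$, with $\omega_J=\varrho$. Then $q_1=q/L+O(1)$. Set
$$B_j=\sum_{i=1}^{j-1}\frac{\log q_{i+1}}{q_i},\qquad B(p/q)=B_J .$$
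Write $\log q_{i+1}=\log(q_{i+1}/q_i)+\log q_i$ and use the geometric growth of the $q_i$. This gives
$$B_j\le\frac{\log q_j}{q_1}+O\Big(\frac{\log q_1}{q_1}\Big). \tag{5}$$

**Theorem 2.** *Let $a_*$ be an analyticity width of $C$, and let $\alpha\in(0,a_*)$. There is $\varepsilon>0$ such that*
$$\Delta^{(p,q)}\le\exp\big(-2(\pi\alpha-B(p/q))\,q\big)$$
*whenever $0<|p/q-m/n|<\varepsilon$ and $B(p/q)\le\pi\alpha$.*

Using (5) and a slightly larger $\alpha$, we obtain the following.

**Corollary 3.** *If $q$ is large and $1\le L\le\pi\alpha q/\log q$, then $\Delta^{(p,q)}\le q^{2L}e^{-2\pi\alpha q}$. If $L=o(q/\log q)$, then eventually $\Delta^{(p,q)}\le e^{-2\pi\alpha q}$.*

For comparison, [13, Theorem 4] gives $Ke^{-2\pi\alpha q/L}$ for bounded $L$. The next theorem has no arithmetic restriction.

**Theorem 4.** *Let $\alpha\in(0,a_*)$. There are $c,\varepsilon>0$ such that*
$$\Delta^{(p,q)}\le q\exp\big(-c\min\{q,\ e^{\pi\alpha q/L}\}\big)$$
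*whenever $0<|p/q-m/n|<\varepsilon$.*

**Remark.** Because of the factor $q$, Theorem 4 should be read as a bound on the differences of mean actions when $q$ is extremely large. We do not claim that this factor can be removed.

## 3. On the length spectrum of analytic convex domains

### 3.1. Convex billiards in the Lazutkin parameter

Let $\Gamma$ be analytic, with curvature $\kappa>0$. Scale it so that $\int\kappa^{2/3}ds=1$, and let $dx=\kappa^{2/3}ds$ define the Lazutkin parameter [10]. If $\theta(x)$ is the tangent angle, then $\kappa=\theta'^3$, and $\Gamma$ has the parametrization
$$\gamma'(x)=\theta'(x)^{-2}e^{\mathrm i\theta(x)}. \tag{6}$$
Let $\delta(\Gamma)$ be the supremum of the numbers $a$ such that $\kappa(x)$, or equivalently $\theta'(x)$, is holomorphic and zero-free on $|\Im x|<a$.

**Proposition 5.** *Every $a<\delta(\Gamma)$ is an analyticity width of the $(0,1)$-resonant boundary. The form (4) holds in the coordinates $(x,x'-x)$, where $x,x'$ are consecutive impacts.*

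*Proof.* The function $h(x,x')=\text{arc}-\text{chord}$ generates the billiard map, and
$$\text{arc}^2-\text{chord}^2=\int_x^{x'}\!\!\int_x^{x'}\frac{1-\cos(\theta(x_1)-\theta(x_2))}{\theta'(x_1)^2\theta'(x_2)^2}\,dx_1dx_2. \tag{7}$$
Hence $h$ is holomorphic for $|\Im x|\le a$ and small $y=x'-x$. It is antisymmetric, and $h=\frac{y^3}{24}(1+O(y^2))$. Take square roots in $\partial_2h(x_-,x)=-\partial_1h(x,x')$ and apply the implicit function theorem. This gives (4), with density $-\partial_{12}h=\frac y4(1+O(y^2))$. ∎

### 3.2. Study close to the boundary of the table

For billiards $\Delta^{(p,q)}=\mathcal L^{(p,q)}$, so Section 2 gives the following.

**Theorem 6.** *Let $0<\alpha<\delta(\Gamma)$. For all small $p/q$, estimates (2) and (3) hold. Moreover, $\mathcal L^{(p,q)}\le e^{-2(\pi\alpha-B(p/q))q}$ if $B(p/q)\le\pi\alpha$.*

Tables of constant width have a $(1,2)$-resonant RIC [13, §3.3]. Section 2 applies to it with $L=|2p-q|$.

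### 3.3. Optimality

Fix $a>0$ and set $\|\chi\|_a=\sum_k|k||\hat\chi_k|e^{2\pi a|k|}$. Let $\mathcal B_a$ be the set of real functions $\theta=2\pi x+\chi$ such that:

- $\chi$ is periodic, has zero mean, and $\|\chi\|_a<\infty$;
- $\theta'\neq0$ on $|\Im x|\le a$;
- the closing condition $\int_0^1\theta'^{-2}e^{\mathrm i\theta}dx=0$ holds.

By (6), the elements of $\mathcal B_a$ are tables with $\delta(\Gamma)\ge a$.

The differential of the closing condition is $\chi\mapsto\int\chi\,e^{\mathrm i\theta}(3\mathrm i\theta'^{-2}-6\theta''\theta'^{-4})$. It is onto $\mathbb C$. Otherwise $\theta'^2\sin(\theta-\theta_1)+2\theta''\cos(\theta-\theta_1)\equiv0$ for some constant $\theta_1$, which fails where the cosine vanishes. So, near any table $\theta_0\in\mathcal B_a$, two real Fourier coefficients are analytic functions of the others, and the others form a chart.

A *random table near $\theta_0$* is obtained by adding $\varepsilon_0k^{-3}e^{-2\pi ak}\xi$ to each free real coefficient of order $k$. Here $\varepsilon_0$ is small, and the numbers $\xi$ are independent and uniform in $[-1,1]$.

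**Theorem 7.** *Let $a,\beta>0$. Put $p^{(N)}=\lceil e^{\beta N}\rceil$, $q^{(N)}=Np^{(N)}+1$ and $\mathcal L_N=\mathcal L^{(p^{(N)},q^{(N)})}$, so that $B(p^{(N)}/q^{(N)})\to\beta$.*

*(i) A random table near any $\theta_0\in\mathcal B_a$ almost surely satisfies*
$$\frac1q\log\frac1{\mathcal L^{(p,q)}}\to2\pi a\qquad\text{as }p/q\to0\text{ and }B(p/q)\to0 .$$

*(ii) If $\beta<\pi a$, a residual set of tables in a neighbourhood of the circle in $\mathcal B_a$ satisfies*
$$\liminf_{N\to\infty}\frac1{q^{(N)}}\log\frac1{\mathcal L_N}=2\pi a-2\beta .$$

*(iii) If $\beta>\pi a$, a residual set of tables in $\mathcal B_a$ satisfies*
$$\liminf_{N\to\infty}\frac1N\log\log\frac1{\mathcal L_N}=\pi a .$$

By Theorem 6, all these tables have $\delta(\Gamma)=a$.

**Remark.** The identity $r=2\pi\delta(\Gamma)$ for the decay rate $r$ of $\mathcal L^{(1,q)}$ was considered in [14]. It was set aside there, because experiments on algebraic tables suggested that $r\le2\pi\delta(\Gamma)$, usually strictly. Theorem 6 gives $r\ge2\pi\delta(\Gamma)$ for every table, so the strict inequality cannot occur. We have not traced the origin of this discrepancy. Part (i) gives equality almost surely, but says nothing about a particular algebraic table.

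**Remark.** When $B(p/q)$ does not tend to zero, we prove sharpness only along the sequences in (ii) and (iii). We leave open whether $2\pi a-2B(p/q)$ is the generic rate for arbitrary continued fractions.

## 4. On the area spectrum of analytic convex domains

For the dual billiard outside an analytic curve of positive curvature, $\Delta^{(p,q)}$ is the supremum $\mathcal A^{(p,q)}$ of the differences of areas of circumscribed Birkhoff $(p,q)$-polygons. By [13, Proposition 8 and §4.3], our hypotheses hold at the curve, with $(m,n)=(0,1)$, and at infinity, with $(m,n)=(1,2)$.

**Theorem 8.** *The estimates of Theorem 2, Corollary 3 and Theorem 4 hold for $\mathcal A^{(p,q)}$, with $L=p$ near the curve and $L=|2p-q|$ near infinity. In each case $a_*$ is an analyticity width of the corresponding boundary.*

## 5. Proof of Theorem 2

### 5.1. Domains and generating functions

Let $|\cdot|_s$ be the sup norm on $|\Im x|<s$, and $|\cdot|_0$ the sup norm on $\mathbb R$. For real $\omega$, set
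$$\mathcal D(s,r,\omega)=\{(x,x'):|\Im x|<s,\ |\Im x'|<s,\ |x'-x-\omega|<r\}.$$
Let $h$ be holomorphic on this convex set, with $h(x+1,x'+1)=h(x,x')$. Put $T=-\partial_{12}h$ and $\mu=\sup|T-1|$. Orbits are the solutions of $\mathcal E=0$, where
$$\mathcal E(x_-,x,x_+)=\partial_2h(x_-,x)+\partial_1h(x,x_+).$$
We call $G(x)=\mathcal E(x-\omega,x,x+\omega)$ the *defect*. With $\eta=x'-x-\omega$, define
$$\Pi(x,x')=\int_0^\eta T(x,x'-\tau)\,d\tau,\qquad R(x,x')=\int_0^\eta\big[T(x+\tau,x')-T(x,x'-\tau)\big]d\tau .$$
Integrating $T$ in each variable gives
$$\mathcal E(x_-,x,x_+)=G(x)+\Pi(x_-,x)-\Pi(x,x_+)+R(x_-,x). \tag{8}$$
The two arguments of $T$ in $R$ differ by $(\tau,\tau)$. So, if $|\Im x|,|\Im x'|\le s-\kappa$, Cauchy's estimate gives
$$|\Pi-\eta|\le\mu|\eta|,\qquad|R|\le\mu|\eta|^2/\kappa. \tag{9}$$
Integrating twice gives
$$h(x,x')=V(x)+S(x')-S(x)+h^\circ(x,x'). \tag{10}$$
Here $V'=G$, the function $S'$ is periodic, and $h^\circ$ is the integral of $T$ over the triangle with vertices $(x,x+\omega)$, $(x,x')$, $(x'-\omega,x')$. If $\mu\le1$, then $|h^\circ|\le|\eta|^2$. The term $S$ affects neither orbits nor differences of actions.

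### 5.2. The iterative lemma

**Lemma 9.** *Let $\omega'=p'/q'$ be reduced, $1/q'\le\kappa<\min\{1,s/3\}$, $0<d\le\kappa/10$, and $\rho=d/q'<r/4$. Assume*
$$\mu\le\tfrac1{100},\qquad|\omega'-\omega|\le\rho,\qquad|G|_s\le\frac{\rho}{100q'} .$$
*Then there is $u=\mathrm{id}+v$, with $v$ periodic and $|v|_{s-2\kappa}\le d$, such that:*

1. *$v$ has no harmonics divisible by $q'$, and $|u(t+\omega')-u(t)-\omega|\le2\rho$.*
2. *$E(t)=\mathcal E(u(t-\omega'),u(t),u(t+\omega'))$ is $1/q'$-periodic and has zero mean.*
3. *$\tilde h(t,t')=h(u(t),u(t'))$ is holomorphic on $\mathcal D(\tilde s,\tilde r,\omega')$, where $\tilde s=s-3\kappa$ and $\tilde r=(r-2\rho)/(1+d/\kappa)$. It satisfies $1+\tilde\mu\le(1+\mu)(1+d/\kappa)^2$.*
4. *The new defect is $\tilde G=u'E$, and $|\tilde G|_{s'}+|E|_{s'}\le q'^{-2}e^{-2\pi q'(\tilde s-s')}$ for $0\le s'\le\tilde s$.*

*Proof.* Let $P\phi=\frac1{q'}\sum_{k=0}^{q'-1}\phi(\cdot+k\omega')$ and $\nabla\phi=\phi(\cdot+\omega')-\phi$. On $\ker P$ the operator $\nabla$ has the inverse
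$$\nabla^{-1}\phi=\frac1{q'}\sum_{k=0}^{q'-1}k\,\phi(\cdot+k\omega'),$$
whose sup norm is at most $q'/2$.

Take $w\in\ker P$ with $|w|_{s-2\kappa}<\rho$, and put $v=\nabla^{-1}w$. Then $|v|\le d/2$. At the pair $(u(t),u(t+\omega'))$ we have $\eta=\omega'-\omega+w$, so $|\eta|\le2\rho$. Evaluate $\Pi^\circ=\Pi-\eta$ and $R$ at this pair, and put $\Xi=G\circ u(\cdot+\omega')+R$. By (8) and (9),
$$E(\cdot+\omega')=\Xi-\nabla(w+\Pi^\circ),\qquad|\Pi^\circ|\le2\mu\rho,\qquad|\Xi|\le\frac\rho{50q'} .$$
Thus $E$ is $1/q'$-periodic exactly when
$$w=-(1-P)\Pi^\circ+\nabla^{-1}(1-P)\Xi. \tag{11}$$
The right-hand side is holomorphic in $w$ and has norm at most $\rho/10$. By Cauchy's estimate it is a contraction of the closed ball of radius $\rho/2$. At its fixed point $E=P\Xi$, so $|E|_{s-2\kappa}\le d/(50q'^2)$.

Next, $\int_0^1u'E=\int_0^1\frac d{dt}h(u(t),u(t+\omega'))\,dt=0$. Also $\int_0^1v'E=0$, because $Pv=0$. Hence $E$ has zero mean. Its harmonics are then nonzero multiples of $q'$, and summing its Fourier series gives item 4.

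Item 3 follows from $|v'|_{\tilde s}\le d/\kappa$, from item 1, and from $\tilde T(t,t')=T(u(t),u(t'))u'(t)u'(t')$. ∎

The function $w$ is the limit of the iterates of (11) starting at $0$. So $u$ is real when $h$ is real, depends holomorphically on parameters, and does not depend on the strip used.

### 5.3. Iteration along the continued fraction

Fix $a<a_*$ and $\sigma\in(0,a/3)$. From now on $q_1$ is large, and $o(1)$ refers to $q_1\to\infty$.

Use Lemma 1 on a slightly wider strip, and divide the area form by $\Omega_0(\omega_1-m/n)^\ell$. This changes actions by a factor $O(q_1^{|\ell|})$. On $\mathcal D(a,q_1^{-5/4},\omega_1)$ the density becomes $T=1+O(q_1^{-1/4})$.

The orbit through $(x-\omega_1,x)$ continues with $x_+=x+\omega_1+O(q_1^{-3})$. By (8), the defect is $\Pi(x,x_+)$, which is holomorphic and $O(q_1^{-3})$. Formula (10) with $S=0$ then provides a holomorphic generating function $h_0$ on this domain.

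**Proposition 10.** *Let $1\le j\le J$ and $B_j\le\pi(a-3\sigma)$. There is a change $u$ such that $h_j(t,t')=h_0(u(t),u(t'))$ is holomorphic on $\mathcal D(s_j,r_j,\omega_j)$, with*
$$s_j\ge a-\frac{B_j}\pi-\sigma\ge2\sigma,\qquad r_j\ge\tfrac12q_1^{-5/4},\qquad\mu_j=o(1),\qquad|u-\mathrm{id}|_{s_j}=o(1),$$
$$|G_j|_s\le q_j^{-2}e^{-2\pi q_j(s_j-s)}\qquad(0\le s\le s_j). \tag{12}$$

*Proof.* For $j=1$, apply Lemma 9 with $\omega=\omega'=\omega_1$, $d=q_1^{-3/4}$ and $\kappa=q_1^{-1/2}$.

To pass from $j$ to $j+1$, restrict $h_j$ to the strip of width
$$s=s_j-\frac{\log q_{j+1}}{\pi q_j}.$$
There (12) gives $|G_j|_s\le(q_jq_{j+1})^{-2}$. Since $|\omega_{j+1}-\omega_j|=1/(q_jq_{j+1})$, Lemma 9 applies with $\omega'=\omega_{j+1}$, $d=1/q_j$ and $\kappa=q_j^{-1/2}$.

The $q_j$ grow geometrically. Over all steps, the sums of $d$, $\kappa$ and $d/\kappa$ are therefore $o(1)$, and the sum of $\rho$ is $O(q_1^{-7/4})$. This gives the stated bounds, and keeps the hypotheses of the lemma valid at each step. ∎

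### 5.4. Location of the Birkhoff orbits

**Lemma 11.** *Every Birkhoff $(p,q)$-periodic orbit lies in the domain of $h_j$. In these coordinates it is a sequence $(t_k)$ ordered like the rotation by $\varrho$, and*
$$\bar\eta:=\max_k|t_{k+1}-t_k-\omega_j|\le\max\big\{4|\varrho-\omega_j|,\ 10|G_j|_0^{1/2}\big\}.$$

*Proof. Step 1: Order.* Apply Moser's twist theorem [19] to (4). It gives RICs arbitrarily near $C$, on each side lying in the cylinder, with rotation numbers different from $m/n$. By the twist condition, the orbit lies in any given neighbourhood of $C$ once $\varrho$ is close to $m/n$.

Take two points of the lifted orbit whose $s$-coordinates differ by $\Delta s>0$. Near $C$, this implies $\Delta x>-C_0|\Delta y|$ for a constant $C_0$. The same holds for their images under $f^{\pm k}=(x\pm kny,y)+O(y^3)$, since the orbit is Birkhoff. Fix $k\ge C_0+1$ and choose the sign opposite to that of $\Delta y$. We obtain
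$$\Delta x\ge|\Delta y|-o(1)(|\Delta x|+|\Delta y|),$$
so $\Delta x>0$. Thus the orbit is also ordered in $x$, and hence in $t$. In both variables,
$$|t_{k+l}-t_k-l\varrho|<1. \tag{13}$$

*Step 2: A first bound.* Let $\bar y=\max|y_k|$. By (4) and (13), $|y_k-(\varrho-m/n)|\le1/l+Cl\bar y^3$ for every $l\ge1$. Taking $l=\lceil\bar y^{-3/2}\rceil$ gives $\bar y=O(1/q_1)$ and $x_{k+1}-x_k=\omega_1+O(q_1^{-3/2})$.

Each application of Lemma 9 increases this deviation by at most $2\rho$ and then by a factor $(1-d/\kappa)^{-1}$. So it remains $O(q_1^{-3/2})$, which is smaller than $r_j$.

*Step 3: The final bound.* Suppose that the claimed inequality fails. Put $\eta_k=t_{k+1}-t_k-\omega_j$, and assume $|\eta_0|=\bar\eta$. By (8) and (9), $\Pi$ changes by at most $\bar\eta^2/50$ at each iterate. Hence $|\eta_k-\eta_0|\le\bar\eta/2$ for $0\le k\le l=\lceil4/\bar\eta\rceil$. It follows that $|t_l-t_0-l\varrho|\ge l\bar\eta/4\ge1$, contrary to (13). ∎

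### 5.5. End of the proof

Take $a\in(\alpha,a_*)$, $\sigma=(a-\alpha)/3$ and $j=J$. By Lemma 11, $\bar\eta^2\le100|G_J|_0$. The oscillation of $V$ in (10) is at most $|G_J|_0$. Therefore
$$\Delta^{(p,q)}\le Cq_1^{|\ell|}\,q\,|G_J|_0. \tag{14}$$
By (12), $|G_J|_0\le\exp(-2(\pi\alpha-B(p/q))q-4\pi\sigma q)$. The last term absorbs the powers of $q$ in (14). ∎

## 6. Proof of Theorem 4

We use Neishtadt's embedding theorem [17], in the form given in [7, Theorem 5.1 and §6]. Suppose that a real analytic exact symplectic map $F$ of an annulus is $\epsilon$-close to the identity on a fixed complex neighbourhood, with $\epsilon$ small. Then, on a smaller neighbourhood, $F$ is $O(e^{-c/\epsilon})$-close to the time-one map of a real analytic autonomous Hamiltonian. The vector field of this Hamiltonian is $F-\mathrm{id}+O(\epsilon^2)$.

*Step 1: Choice of a convergent.* Take $a\in(\alpha,a_*)$, $\sigma=(a-\alpha)/4$ and $Q=e^{\pi\alpha q_1}$. Note that $Q$ is comparable to $e^{\pi\alpha q/L}$. If $q\le Q$, then (5) and Theorem 2 with exponent $a$ give $\Delta^{(p,q)}\le e^{-cq}$.

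Otherwise, choose $j$ with $q_j\le Q<q_{j+1}$. By (5), Proposition 10 applies. We claim that
$$q_j(s_j-\sigma)\ge(\alpha+\sigma)q_1.$$
If $q_j\le q_1^2$, this holds because $B_j=o(1)$. If $q_j>q_1^2$, it holds because $s_j\ge2\sigma$. With $\lambda=1/(q_jQ)$, we obtain
$$|G_j|_\sigma=o(\lambda^2),\qquad0<|\varrho-\omega_j|<\lambda .$$
By symmetry we may assume $\varrho>\omega_j$.

*Step 2: The limit flow.* Write $x$ for the angular variable of $h_j$, and set $Y=\Pi/\lambda$. The area form is $\lambda\,dx\wedge dY$. Birkhoff orbits lie in $|Y|\le5$, by Lemma 11. On $|\Im x|<\sigma/2$, $|Y|<40$, formulas (8) and (9) show that one iterate is
$$(x,Y)\mapsto(x+\omega_j+\lambda Y,\ Y)+o(\lambda).$$
Hence $F=g^{q_j}-(p_j,0)$ equals $(x+\epsilon Y,Y)+o(\epsilon)$, with $\epsilon=1/Q$.

The embedding theorem provides a Hamiltonian $H=Y^2/2+o(1)$ on $\mathbb T\times[-10,10]$, with flow $\varphi^t$, such that
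$$\|F-\varphi^\epsilon\|_{C^1}\le\delta:=e^{-cQ}.$$
Here the $o(1)$ holds in $C^2$.

For energies in $(\max_x\min_YH,\,2]$, each level of $H$ consists of two graphs. The period of the upper one is continuous. It tends to infinity at the lower end of this interval, and equals $1/2+o(1)$ at the upper end. Put $\omega''=q_j\varrho-p_j\in(0,\epsilon)$. Choose a level $H_*$ whose upper graph $Y=\gamma_*(x)$ has period $t_*=\epsilon/\omega''$. Let $v_*(x)=H_Y(x,\gamma_*(x))$, so that $0<v_*<3$.

*Step 3: Drift of the energy.* Let $z_k=(x_k,Y_k)$ be the $F$-orbit of a Birkhoff point. By Lemma 11, $x_k$ is increasing and $|x_{k+l}-x_k-l\omega''|<1$. Put $d_k=|z_{k+1}-z_k|$. The twist of $F$ gives $d_k\le C(x_{k+2}-x_k)/\epsilon$.

Since $|\varphi^\epsilon(z_k)-z_k|\le d_k+\delta$, we have $|\nabla H|\le C(d_k+\delta)/\epsilon$ within distance $d_k+\delta$ of $z_k$. Compare $z_{k+1}$ with whichever of $z_k$ and $\varphi^\epsilon(z_k)$ is nearer. This gives
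$$|H(z_{k+1})-H(z_k)|\le C\min\{d_k,\delta\}\frac{d_k+\delta}\epsilon\le\frac{C\delta}{\epsilon^2}(x_{k+2}-x_k).$$
Set $M=\lceil\delta^{-1/2}\rceil$ and $\varkappa=\delta^{1/4}$. Over any $l=\lceil M/\omega''\rceil$ consecutive iterates, $H$ changes by at most $\varkappa$.

*Step 4: Value of the energy.* Add linear corrections of size at most $\delta$ to the flow segments. We get a path $z(t)=(x(t),Y(t))$ with $z(k\epsilon)=z_k$ and $\dot x=H_Y(z)+O(\delta/\epsilon)$.

Suppose that $H(z_0)>H_*+2\varkappa$. Then $H\ge H_*+\varkappa/2$ along the path for $0\le t\le l\epsilon$. This part of the path cannot lie below the lower graph, where $\dot x<0$. So it lies above $\gamma_*$, and convexity in $Y$ gives $\dot x\ge(1+c\varkappa)v_*(x)$. Likewise, if $H(z_0)<H_*-2\varkappa$, then $\dot x\le(1-c\varkappa)v_*(x)$ for $0\le t\le l\epsilon$.

On the other hand, $x_l-x_0=M+O(1)$. Therefore
$$\int_{x_0}^{x_l}\frac{dx}{v_*}=(M+O(1))\,t_*=(1+O(1/M))\,l\epsilon .$$
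Both cases are impossible, because $M\varkappa\to\infty$. As $z_0$ is arbitrary, $|H-H_*|\le3\varkappa$ along the whole path.

*Step 5: The action.* During each step, $\dot x\ge0$ at some time. By convexity, the path is then $O(\sqrt\varkappa)$-close to the graph of $\gamma_*$. This graph is invariant under the flow, so $z_k$ is also $O(\sqrt\varkappa)$-close to it.

Up to a constant, the action of the step $z_k\mapsto z_{k+1}$ is $\int_0^\epsilon(Y\dot x-H)\,dt+O(\delta)$, computed along the flow. It therefore equals
$$\int_{x_k}^{x_{k+1}}\gamma_*\,dx-\epsilon H_*+O(\sqrt\varkappa).$$
Sum over $q$ steps, which cover $q_j$ periods of the original orbit. The main term is $q\omega''\int_0^1\gamma_*-q\epsilon H_*$, and it does not depend on the orbit. Undoing the scalings gives $\Delta^{(p,q)}\le Cq_1^{|\ell|}\,q\,\delta^{1/8}$. The theorem follows after decreasing $c$. ∎

## 7. Proof of Theorem 7

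Theorem 6 gives one inequality in each statement. It remains to bound $\mathcal L^{(p,q)}$ from below.

### 7.1. A holomorphic coefficient

The proof of Proposition 5 is local. It works uniformly for complex $\theta$ in a small $\|\cdot\|_a$-ball about any table of $\mathcal B_a$, and so does Proposition 10. Let $u$ be the change it provides for $j=J$. Let $h$ be minus the chord length, and set
$$\mathcal F(\theta)=\int_0^1h(u(t),u(t+\varrho))\,e^{-2\pi\mathrm iqt}dt,\qquad\mathcal E(t)=\mathcal E(u(t-\varrho),u(t),u(t+\varrho)).$$

Let $\mathcal W(t)=\sum_{k=0}^{q-1}h(u(t+k\varrho),u(t+(k+1)\varrho))$. Its $q$-th Fourier coefficient is $q\mathcal F$. By Lemma 9, $\mathcal W'$ is a constant multiple of $qE$, where $E$ comes from the last step. For a real table, the extrema of $\mathcal W$ therefore give Birkhoff orbits. Thus, for each $\alpha<a$, small $\varrho$ and $B(\varrho)\le\pi\alpha$,
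$$|\mathcal F|+|\mathcal E|_0\le e^{-2(\pi\alpha-B(\varrho))q}\ \text{ on the complex ball},\qquad\mathcal L^{(p,q)}\ge|\mathcal F|\ \text{ for real tables}. \tag{15}$$

A variation $\dot\theta=\chi$ moves the curve by $\dot\gamma=(\tau+\mathrm i\phi)e^{\mathrm i\theta}$. By (6),
$$\tau'-\theta'\phi=-2\theta'^{-3}\chi',\qquad\phi'+\theta'\tau=\theta'^{-2}\chi. \tag{16}$$
Let $\Sigma(t)$ be the sum of the sines of the angles between the curve and the two chords at $u(t)$. The first variation of length gives
$$\dot{\mathcal F}=\int_0^1\Big[\Sigma\cdot\phi\circ u+\mathcal E\cdot\big(\dot u+(\tau\theta'^2)\circ u\big)\Big]e^{-2\pi\mathrm iqt}dt. \tag{17}$$
Both formulas extend holomorphically to complex tables and variations.

### 7.2. Proof of (i)

Fix a small $\epsilon>0$, and let $\varrho$ and $B(\varrho)$ be small enough in terms of $\epsilon$. All estimates are uniform over the random tables.

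*Step 1: A large derivative.* Let $\psi=u^{-1}$, which is $o(1)$-close to the identity on a fixed strip. Consider $\chi=\theta'^2e^{2\pi\mathrm iq\psi}$. On that strip $|\chi e^{-2\pi\mathrm iqx}|\le e^{o(q)}$.

Keep only the harmonics $k$ with $|k-q|\le\epsilon q$, and adjust the two dependent coefficients to obtain a tangent vector to $\mathcal B_a$. This changes $\chi$ by $O(e^{-cq})$ in $C^1(\mathbb T)$.

Substitute $\tau=-2\theta'^{-3}\chi+\tau_1$ in (16) and integrate by parts. Up to a translation of the curve, we get
$$\phi=\frac{3e^{2\pi\mathrm iq\psi}}{2\pi\mathrm iq\psi'}+O(q^{-2}),\qquad\tau=O(1).$$
The change $u$ is holomorphic in $\theta$ on a ball for the norm $\|\cdot\|_{a/2}$ as well. Hence $|\dot u|_0\le C\|\chi\|_{a/2}\le e^{(1+2\epsilon)\pi aq}$. By (15), the second term of (17) is exponentially small. Since $\Sigma=\varrho\,\theta'(u)(1+o(1))$, we find
$$\dot{\mathcal F}=\frac{3\varrho}{\mathrm iq}(1+o(1)).$$
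The Fourier coefficients of $\chi$ are bounded. So, at each table, one of the random variables $\xi$ of order at most $(1+\epsilon)q$ satisfies
$$|\partial_\xi\mathcal F|\ge D:=e^{-2\pi a(1+2\epsilon)q}.$$

*Step 2: A measure estimate.* Fix one such variable and freeze the others. By (15) and Cauchy's estimate, $|\partial_\xi^2\mathcal F|\le M:=e^{-2\pi a(1-\epsilon)q}$.

Divide $[-1,1]$ into $O(M/D)$ intervals of length at most $D/2M$. If an interval contains a point with $|\partial_\xi\mathcal F|\ge D$, then $|\mathcal F(\xi)-\mathcal F(\xi')|\ge D|\xi-\xi'|/2$ on it. So the set where $|\mathcal F|\le t$ and $|\partial_\xi\mathcal F|\ge D$ has measure $O(tM/D^2)$.

Take $t=e^{-2\pi a(1+6\epsilon)q}$ and sum over the $O(q)$ variables. The probability that $|\mathcal F|\le t$ is $O(qe^{-2\pi a\epsilon q})$, which is summable over $p<q$ and $q$. The Borel–Cantelli lemma and (15) prove (i), on letting $\epsilon\to0$ along a sequence. ∎

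### 7.3. Proof of (ii)

Write $p=p^{(N)}$ and $q=Np+1$. Near the circle, the dependent coefficients can be taken to be $\hat\chi_{\pm1}$. We first find a complex table at which $\mathcal F$ has a large derivative.

*Step 1: A complex table.* Take
$$\theta=2\pi x+\xi/N,\qquad\xi=\epsilon_Ne^{2\pi\mathrm iNx},\qquad\epsilon_N=e^{-2\pi aN}/N.$$
It satisfies the complex closing conditions $\int\theta'^{-2}e^{\pm\mathrm i\theta}=0$, and it tends to the circle.

Call a function *one-sided* if it has only positive harmonics. The iteration (11) preserves this property. Hence $u-\mathrm{id}$ is one-sided, and so is $\dot u$ for one-sided variations. With $z=e^{2\pi\mathrm it}$, item 2 of Lemma 9 gives $\mathcal E=O(z^q)$.

This equation determines the coefficients of $u-\mathrm{id}$ of order $k<q$ recursively, with nonzero divisors proportional to $\sin^2\pi k\varrho$. Therefore
$$u(t)=t+\frac{\Psi(Z)}{2\pi\mathrm iN}+O(z^q),\qquad Z=\nu z^N,$$
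where $\Psi=\sum_{l=1}^p\Psi_lZ^l$ and the scale $\nu$ is chosen below.

*Step 2: The limit equation.* Put $x'=x+(1+\eta)/N$. By (7), $\text{arc}-\text{chord}=N^{-3}\mathcal H(\xi,\eta)$. As $N\to\infty$, the function $\mathcal H$ converges on a fixed bidisc to
$$\frac12\int_0^{1+\eta}(\Theta-\bar\Theta)^2\,\Theta'^{-2}d\tau,\qquad\Theta(\tau)=2\pi\tau+\xi e^{2\pi\mathrm i\tau}.$$
Here $\bar\Theta$ is the mean of $\Theta$ with weight $\Theta'^{-2}$. Direct computation gives
$$c_1:=\mathcal H_\xi(0,0)\to-\frac{3\mathrm i}{4\pi^2},\qquad c_2:=\mathcal H_{\eta\eta}(0,0)\to\frac14.$$
Choose $\nu=c_1q^2\epsilon_N/(2c_2)$, so that $|\nu|=e^{-(2\pi a-2\beta+o(1))N}<1$.

The shift $t\mapsto t+\varrho$ multiplies $Z$ by $e^{-2\pi\mathrm i/q}$. Along $u$ we have $\xi=2c_2Ze^\Psi/(c_1q^2)$ and $\eta=-(1+U)/q$, where
$$U_l=d_l\Psi_l,\qquad d_l=\frac{q(1-e^{-2\pi\mathrm il/q})}{2\pi\mathrm i}=l\,(1+O(1/N))\qquad(1\le l\le p).$$
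The equation $\mathcal E=O(z^q)$ reads $\mathcal H_\eta(t)-\mathcal H_\eta(t-\varrho)=2\pi\mathrm i\,\xi\mathcal H_\xi$ modulo $Z^{p+1}$. That is,
$$U_l=\bar d_l^{-1}\,[Z^l]\big(2Ze^\Psi(1+R_1)\big)+[Z^l]R_2\qquad(1\le l\le p). \tag{18}$$
Here $[Z^l]$ extracts a coefficient. In the algebra norm $\|U\|_{(r)}=\sum|U_l|r^l$, as long as $\|U\|_{(r)}$ is bounded, Taylor's formula gives
$$\|R_1\|_{(r)}=O(1/q),\qquad\|R_2\|_{(r)}=O\big((\|U\|_{(r)}+r)/q\big).$$

Put $A_1(r)=\|U\|_{(r)}$ and $A_2(r)=\|\Psi\|_{(r)}$. Under the same proviso,
$$A_1(r)\le(2+o(1))\int_0^re^{A_2(\tau)}d\tau,\qquad A_2(r)\le(1+o(1))\int_0^r\frac{A_1(\tau)}\tau\,d\tau .$$
The limiting equalities have the solution $A_1=2r/(1-r)$, $A_2=-2\log(1-r)$. By comparison and continuity in $r$, both norms stay bounded for each fixed $r<1$ and large $N$.

Induction on $l$ in (18) gives $\Psi_l\to2/l$. Consequently, locally uniformly in the unit disc,
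$$\Phi:=Ze^\Psi\to\frac Z{(1-Z)^2},\qquad A:=N\Sigma\,e^{\Psi/N}\to2\pi .$$
Here $\Sigma$ is computed with the truncated $u$, which does not affect its terms of order below $q$.

*Step 3: A large derivative.* For $1\le l\le p$, take $\phi=e^{2\pi\mathrm ikx}$ with $k=1+lN$. Eliminating $\tau$ from (16) gives
$$(\chi/\theta')'=\tfrac13\theta'^2\big((\phi'/\theta')'+\theta'\phi\big).$$
Its one-sided solution $\chi$ is a tangent vector with $\|\chi\|_a\le Ck^Ce^{2\pi ak}$, and $\tau$ is also one-sided. The second term of (17) is then $O(z^{q+1})e^{-2\pi\mathrm iqt}$, and integrates to zero. Hence
$$\dot{\mathcal F}=N^{-1}\nu^{p-l}b_l,\qquad b_l=[Z^p](A\Phi^l).$$

Fix $\epsilon>0$. Choose $0<Z_0<r<1$ with $Z_0/(1-Z_0)^2>2\cdot7^{1/\epsilon}$, and set $\zeta=1/\Phi(Z_0)$. For large $N$, the map $\Phi$ is univalent on $|Z|\le r$, as is its limit. So $\zeta A\Phi/(1-\zeta\Phi)$ has a single pole in this disc. The pole is simple, lies at $Z_0$, and has residue bounded away from zero. Thus
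$$\Big|\sum_{l=1}^pb_l\zeta^l\Big|=\Big|[Z^p]\frac{\zeta A\Phi}{1-\zeta\Phi}\Big|\ge cZ_0^{-p}-Cr^{-p}\ge2 .$$
Cauchy's estimate on $|Z|=1/2$ gives $|b_l|\le C6^p$. The terms with $l>\epsilon p$ therefore contribute $o(1)$, and $|b_l|\ge1/p$ for some $l\le\epsilon p$. For this $l$,
$$|\dot{\mathcal F}|/\|\chi\|_a\ge\exp\big(-(2\pi a-2\beta+2\pi a\epsilon+o(1))q\big).$$

*Step 4: Return to real tables.* Put $M=e^{-(2\pi a-2\beta)q}$. By (15), $|\mathcal F|\le Me^{o(q)}$ on a complex ball of fixed radius $r_0$ about the circle. By Step 3, since $\epsilon$ is arbitrary, its supremum on the ball of radius $r_0/8$ is at least $Me^{-o(q)}$.

Let $\mathcal V$ be any real ball inside the smaller ball. Apply the two-constants theorem on complexified real lines through $\mathcal V$, and then the three-circles theorem on complex lines through its centre. We obtain $\vartheta>0$, independent of $N$, such that
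$$Me^{-o(q)}\le\Big(\sup_{\mathcal V}|\mathcal F|\Big)^{\vartheta}\big(Me^{o(q)}\big)^{1-\vartheta}.$$
So $\sup_{\mathcal V}|\mathcal F|\ge Me^{-o(q)}$. For any $\epsilon$ and $N_0$, the real tables with $|\mathcal F|>Me^{-\epsilon q}$ for some $N\ge N_0$ thus form an open dense subset of the smaller ball. Baire's theorem and (15) prove (ii). ∎

### 7.4. Proof of (iii)

Fix $\epsilon>0$ and $N_0$. It suffices to show that every open subset of $\mathcal B_a$ contains an open set on which $\mathcal L_N\ge\exp(-e^{\pi(a+\epsilon)N})$ for some $N\ge N_0$.

Trigonometric polynomials $\chi$ are dense in $\mathcal B_a$. By (i), the given open set therefore contains a table $\Gamma\in\mathcal B_{a_1}$, with $a<a_1<a+\epsilon$, such that $\mathcal L^{(1,N)}=e^{-2\pi a_1N+o(N)}$. Write $p=p^{(N)}$ and $q=Np+1$, so that $\omega_1=1/N$.

*Step 1: A gap.* We work with $h_1$, which is the same for $1/N$ and for $p/q$. Its defect is $u'E$, where $E$ is $1/N$-periodic and $u'=1+o(1)$. By (14) and Lemma 9,
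$$|E|_0=e^{-2\pi a_1N+o(N)},\qquad|E'|_0\le e^{-2\pi a_1N+o(N)}.$$
So there is an interval $I$ of length $e^{-o(N)}$ such that, on $I+\mathbb Z/N$, the function $E$ has constant sign and $|E|\ge|E|_0/2$.

Take a $(p,q)$-periodic orbit $(t_k)$ of maximal length. It is Birkhoff [9]. Since $Np/q=1-1/q$, the points $t_{k+N}-1$ and $t_k$ are neighbours on the circle. By Lemma 11, $\bar\eta$ is exponentially small in $N$, and so are all gaps, which are at most $N\bar\eta$.

Suppose that $\bar\eta\le e^{-\pi a_1N-cN}$ for some fixed $c>0$. Starting near the middle of $I$, the orbit stays in $I+\mathbb Z/N$ for at least $|I|/(4\bar\eta)$ iterates. By (8), each of them changes $\Pi$ by at least $|E|_0/4$ in the same direction. But $|\Pi|\le2\bar\eta$, so $|I||E|_0\le C\bar\eta^2$, a contradiction. Hence $\bar\eta\ge e^{-\pi a_1N-o(N)}$.

Now start at an index with $|\eta_k|=\bar\eta$. By (8) and (9), the next $N$ values of $\eta$ equal $\eta_k(1+o(1))$, so $|t_{k+N}-1-t_k|\ge\bar\eta$. Fix $a_2\in(a_1,a+\epsilon)$. For large $N$, the orbit omits an interval of length $e^{-\pi a_2N}$ in the variable $x$. Let $x_*$ be its midpoint.

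*Step 2: A bump in the gap.* Put $D=\lceil2e^{\pi a_2N}\rceil$ and
$$\phi(x)=\Big(\frac{\sin\pi D(x-x_*)}{D\sin\pi(x-x_*)}\Big)^{2N^2},\qquad\delta=e^{-(2\pi a_1+1)DN^2}.$$
Then $0\le\phi\le1=\phi(x_*)$ on $\mathbb R$, and $\phi\le4^{-N^2}$ on the orbit. Also $\delta\phi\to0$ uniformly on $|\Im x|\le a_1$.

Move $\Gamma$ inwards by the normal distance $\delta\phi$. Since $a<a_1$, the new table tends to $\Gamma$ in $\mathcal B_a$, after a similarity and a reparametrization that tend to the identity. Let $\Gamma'$ be any table in $\mathcal B_a$ close enough to the new one that, suitably parametrized and scaled, it lies within $\delta^2$ of it.

Let $\Lambda$ and $\Lambda'$ be the maximal $(p,q)$-lengths for $\Gamma$ and $\Gamma'$. Using the parameters of the old orbit on $\Gamma'$, we get
$$\Lambda'\ge\Lambda-2q\delta4^{-N^2}-2q\delta^2 .$$
Now consider a $(p,q)$-configuration through $x_*$ whose steps are all $(1+o(1))/N$. By the first variation formula and $\phi\ge0$, its length on $\Gamma'$ is at most
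$$\Lambda-c\delta/N+O(qN\delta^2)\le\Lambda'-c\delta/2N. \tag{19}$$

*Step 3: The minimax orbit.* Lemma 11 also applies to $\Gamma'$. Its maximal orbits thus have steps $(1+o(1))/N$ and exponentially small gaps. By (19), none passes through $x_*$.

Let $x^-<x^+$ be consecutive maximal configurations with $x_0^-<x_*<x_0^+$. All configurations between them have steps $(1+o(1))/N$. The minimax principle [16; 9, §9.3] gives a Birkhoff orbit between $x^-$ and $x^+$. Its length is the supremum, over paths joining $x^-$ to $x^+$ in this order interval, of the least length along the path.

Every such path contains a configuration with $x_0=x_*$. By (19),
$$\mathcal L_N(\Gamma')\ge c\delta/2N\ge\exp\big(-e^{\pi(a+\epsilon)N}\big)$$
for large $N$. Baire's theorem completes the proof. ∎
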